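\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\B{{\mathcal B}}
\newcommand\Pa{{\mathcal P}}
\newcommand\F{{\mathcal F}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Inv{\operatorname{Inv}}
\newcommand\spec{\operatorname{spec}}

\begin{document}

\title{Bounded cosine functions close to arbitrary bounded cosine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}: Let $(C(t))_{t\in\R}$ be a bounded cosine function on a reflexive Banach space, with no nonzero fixed vector. We show that every cosine function $D$ satisfying $\sup_{t\in\R}\|C(t)-D(t)\|<1$ is similar to $C$, and that the constant $1$ is optimal. Neither continuity nor commutation of $C$ with $D$ is assumed. The condition on fixed vectors can be dropped on Hilbert spaces, and on all reflexive spaces if $1$ is replaced by $\sqrt{2/3}$. The same method shows that two bounded representations of an amenable group on a reflexive space are similar as soon as their distance is less than $\sqrt2$, however large their bounds are. On an arbitrary Banach space, two $C_0$-groups satisfying $\limsup_{t\to0}\|U(t)-V(t)\|<\sqrt2$ have generators which differ, up to similarity, by a bounded operator. The constant $\sqrt2$ is optimal in both statements.

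\smallskip

{\it Keywords: Cosine function, similarity, zero-two law, amenable group, dual Banach algebra.}

\section{Introduction}

Let $G$ be an abelian group, and let $A$ be a complex Banach algebra with a unit of norm $1$. A map $C:G\to A$ is a $G$-cosine family if it solves d'Alembert's equation
\begin{equation}\label{dal}
C(0)=1,\qquad C(g+h)+C(g-h)=2C(g)C(h)\quad(g,h\in G),
\end{equation}
and it is a cosine function if $G=\R$. Such a family is even, and its values commute. When $A=\B(X)$ we speak of a cosine function on the Banach space $X$. The strongly continuous ones are the solution operators of abstract wave equations, see \cite{abhn}. For two bounded maps $C,D:G\to A$ we set
$$\dist(C,D)=\sup_{g\in G}\|C(g)-D(g)\|,$$
and we say that $C$ and $D$ are similar if $D(g)=W^{-1}C(g)W$ for all $g$ and some invertible $W\in A$. A vector $x\in X$ is fixed by $C$ if $C(g)x=x$ for all $g$. For a strongly continuous cosine function the fixed vectors form the kernel of the generator.

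The neighbourhood of a scalar cosine function is well understood. Bobrowski and Chojnacki \cite{bc} identified the scalar cosine functions as the isolated points among the bounded strongly continuous ones, and showed that $\sup_t\|C(t)-\cos(at)\|<1/2$ forces $C(t)=\cos(at)$. The constant was raised to $1$ by Schwenninger and Zwart \cite{sz1} and by Chojnacki \cite{c}, and then to its optimal value $8/(3\sqrt3)$ by Bobrowski, Chojnacki and Gregosiewicz \cite{bcg} and by Esterle \cite{e1}. Esterle also described all cosine functions at distance less than $2$ from $\cos(at)$, and he found in \cite{e2} the optimal constant $\sqrt5/2$ for general abelian groups. The local counterpart of these results is the zero-two law: $\limsup_{t\to0}\|C(t)-1\|<2$ implies that $\|C(t)-1\|\to0$, see \cite{sz2}, \cite{e3}.

A cosine function on $X$ which is not scalar has conjugates arbitrarily close to it and distinct from it. So the general form of the problem is to decide whether a universal gap separates the similarity classes. A classical argument gives a gap which is not universal. If $U$ and $V$ are representations of an amenable group on a reflexive space, bounded by $M$, then the mean $T$ of $U(g)V(g^{-1})$ intertwines them, and $T$ is invertible when $\dist(U,V)<1/M$. For results of this kind on homomorphisms of Banach algebras see \cite{j}, \cite{rt}, \cite{cg} and \cite[Proposition 4.1]{ro}. There are two familiar cases where one can do better. For unitary representations $\operatorname{Re}T\ge1-\frac12\dist(U,V)^2$, so that the threshold $\sqrt2$ suffices. And two idempotents $P,Q$ with $\|P-Q\|<1$ are similar whatever their norms \cite[I.4.6]{k}.

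We show here that the gap is universal. Let $C$ and $D$ be bounded cosine functions on a reflexive space $X$. They are similar in each of the following cases (theorems \ref{cosgen} and \ref{cosone}):
\begin{itemize}
\item $\dist(C,D)<1$, and $C$ and $D$ have the same fixed vectors, which is automatic if $C$ has no nonzero fixed vector;
\item $\dist(C,D)<1$, and $X$ is a Hilbert space;
\item $\dist(C,D)<\sqrt{2/3}$.
\end{itemize}
The first statement is optimal: the wave equations on the half-line with Neumann and Dirichlet conditions are at distance $1$, and they are not similar on a suitable reflexive space (theorem \ref{nd}). The third statement identifies the connected components of the space of bounded cosine functions on $X$. In an arbitrary Banach algebra similarity may fail, but $\dist(C,D)<\sqrt{2/3}$ still implies that $C(t)\mapsto D(t)$ extends to an isomorphism between the closed subalgebras generated by $C$ and $D$.

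For representations of amenable groups we obtain the threshold $\sqrt2$, with no use of a scalar product and no dependence on $M$ (theorem \ref{grp}). It is optimal for every infinite amenable group (proposition \ref{cliff}). For homomorphisms of a Banach algebra having a virtual diagonal of norm $K$ we obtain the threshold $\sqrt{2/K}$ (theorem \ref{alg}).

Near the origin no assumption on the space is needed. It is known from the work of Buchholz, Roberts, Bratteli, Herman and Robinson that two $C_0$-groups satisfying $\limsup_{t\to0}\|U(t)V(-t)-1\|<1$ have generators which differ, up to similarity, by a bounded operator, and that $1$ may be replaced by $\sqrt2$ for unitary groups, see \cite{bur}, \cite{bhr} and \cite[Section 3.1.5]{br}. We prove that the condition $\limsup_{t\to0}\|U(t)-V(t)\|<\sqrt2$ is sufficient for all $C_0$-groups on all Banach spaces, and that it is optimal (theorem \ref{locgrp}). Theorem \ref{loccos} is the corresponding law for pairs of cosine functions.

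All the positive results come from theorem \ref{main}. We do not try to invert the average $T$. We use it, together with the average $T'$ taken in the opposite order, to conjugate $U$ and $V$ by two different elements close to $1$. To first order in a small parameter $\lambda$, this multiplies $U-V$ on the left by $1-\lambda(T+T')$. Now $2-T-T'$ is an average of products of two values of $U-V$, in which the bounds of $U$ and $V$ do not appear. So the distance decreases, and the operation can be repeated. Averages of the square of the difference were already the tool of Chojnacki \cite{c} in the scalar case.

We do not determine the best constant for cosine functions whose fixed vectors differ. Our results place it in $[\sqrt{2/3},1]$ for reflexive spaces and in $[1,\sqrt2]$ for Hilbert spaces.

\section{Bringing two families together by conjugation}

Denote by $\Inv_0(A)$ the component of $1$ in the group of invertible elements of $A$. It is a path-connected subgroup, and it contains every $W$ such that $\|W-1\|<1$.

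Let $I$ be a set and let $\F$ be a filter on $I$. For a map $F:I\to A$ we set
$$|F|=\inf_{J\in\F}\ \sup_{i\in J}\|F(i)\|,$$
and we write $F\equiv H$ when $|F-H|=0$. Clearly $|F+H|\le|F|+|H|$, and $|aFb|\le\|a\|\,|F|\,\|b\|$ for $a,b\in A$. In sections 3 and 4 we take $\F=\{I\}$, so that $|F|$ is the supremum norm and $\equiv$ is equality. In section 6 we take $I=\R$ and $|F|=\limsup_{t\to0}\|F(t)\|$, the value $t=0$ being included.

\begin{definition}\label{adm}
Let $K,\kappa>0$, and let $\Pa$ be a set of pairs $(U,V)$ of maps $I\to A$ such that $|U|,|V|<\infty$. We say that $\Pa$ is $(K,\kappa)$-admissible if for every $(U,V)\in\Pa$, every $r>|U-V|$ and every $M>\max(|U|,|V|)$ there exist $T,T'\in A$ with the following properties.

(a) $UT\equiv TV$ and $VT'\equiv T'U$.

(b) $\|T-1\|\le KMr$ and $\|T'-1\|\le KMr$.

(c) $\|2-T-T'\|\le\kappa r^2$.

(d) If $\lambda>0$, and if $W=1+\lambda(T-1)$ and $W'=1+\lambda(T'-1)$ are invertible, then $(W^{-1}UW,W'^{-1}VW')\in\Pa$.
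\end{definition}

Condition (d) is automatic if $\Pa$ consists of all pairs of bounded representations, or of all pairs of bounded cosine families. Conditions (b) and (c) will always be checked in the same way. Suppose that $[\cdot,\cdot]$ is an $A$-valued bilinear map such that $[U,U]=[V,V]=1$, and set $T=[U,V]$, $T'=[V,U]$, $E=U-V$. Then
\begin{equation}\label{bil}
T-1=-[U,E],\qquad T'-1=[V,E],\qquad 2-T-T'=[E,E].
\end{equation}

\begin{lemma}\label{step}
Let $U,V:I\to A$ satisfy $|U|,|V|<\infty$, and set $E=U-V$. Assume that $T,T'$ satisfy (a) and that $\|T-1\|,\|T'-1\|\le b$. Let $0<\lambda\le1/2$ with $\lambda b\le1/2$, define $W,W'$ as in (d), and set $U_1=W^{-1}UW$, $V_1=W'^{-1}VW'$. Then
\begin{equation}\label{move}
\max(|U_1-U|,|V_1-V|)\le2\lambda(1+b)|E|,
\end{equation}
\begin{equation}\label{shrink}
|U_1-V_1|\le\Big(1-2\lambda+\lambda\|2-T-T'\|+4\lambda^2b(1+b)\Big)|E|.
\end{equation}
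\end{lemma}

Proof: The elements $W$ and $W'$ are invertible, and their inverses have norm at most $2$. It follows from (a) that
$$UW-WU=\lambda(UT-TU)\equiv-\lambda TE,\qquad VW'-W'V=\lambda(VT'-T'V)\equiv\lambda T'E.$$
Hence $U_1\equiv U-\lambda W^{-1}TE$ and $V_1\equiv V+\lambda W'^{-1}T'E$. This gives (\ref{move}), and also
$$U_1-V_1\equiv\left(1-\lambda W^{-1}T-\lambda W'^{-1}T'\right)E.$$
Since $W^{-1}=1-\lambda W^{-1}(T-1)$, and similarly for $W'$, the factor in front of $E$ equals
$$(1-2\lambda)+\lambda(2-T-T')+\lambda^2\left(W^{-1}(T-1)T+W'^{-1}(T'-1)T'\right),$$
and (\ref{shrink}) follows. $\square$

\smallskip

The admissible size of $\lambda$ depends on the bounds of $U$ and $V$, which may increase at each step. The next proof shows that they stay below a number which does not depend on $\lambda$.

\begin{theorem}\label{main}
Let $\Pa$ be $(K,\kappa)$-admissible, let $r_0>0$ satisfy $\kappa r_0^2<2$, and let $M_0\ge1$. If $(U,V)\in\Pa$, $|U-V|<r_0$ and $\max(|U|,|V|)<M_0$, then there exists $W\in\Inv_0(A)$ such that $UW\equiv WV$. The norms of $W$ and $W^{-1}$ are bounded by a constant depending only on $K,\kappa,r_0,M_0$.
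\end{theorem}

Proof: Define, in this order,
$$\gamma=1-\frac{\kappa r_0^2}{2},\quad c=2(1+Kr_0),\quad M_*=M_0e^{cr_0/\gamma},\quad b=KM_*r_0,\quad\lambda=\frac{\gamma}{4(1+b)^2}.$$
Then $0<\gamma<1$, $\lambda\le1/2$, $\lambda b\le1/2$ and $4\lambda b(1+b)\le\gamma$. Set
$$r_n=(1-\lambda\gamma)^nr_0,\qquad M_{n+1}=M_n(1+c\lambda r_n)\quad(n\ge0).$$
Since $\lambda\sum_nr_n=r_0/\gamma$, we have $1\le M_n\le M_*$. Hence the numbers $b_n=KM_nr_n$ satisfy $b_n\le b$ and $\lambda\sum_nb_n\le b/\gamma$.

Starting from $(U_0,V_0)=(U,V)$, we construct pairs $(U_n,V_n)\in\Pa$ such that
$$|U_n-V_n|<r_n,\qquad\max(|U_n|,|V_n|)<M_n.$$
Given $(U_n,V_n)$, let $T_n,T'_n$ be provided by definition \ref{adm} for $r=r_n$ and $M=M_n$. Set $W_n=1+\lambda(T_n-1)$ and $W_n'=1+\lambda(T_n'-1)$, and
$$U_{n+1}=W_n^{-1}U_nW_n,\qquad V_{n+1}=W_n'^{-1}V_nW_n'.$$
This pair belongs to $\Pa$ by (d). We apply lemma \ref{step} with $b_n$ in place of $b$. The factor in (\ref{shrink}) is at most $1-2\lambda+\lambda\kappa r_0^2+\lambda\gamma=1-\lambda\gamma$, so that $|U_{n+1}-V_{n+1}|<r_{n+1}$. By (\ref{move}),
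$$\max(|U_{n+1}|,|V_{n+1}|)<M_n+2\lambda(1+KM_nr_n)r_n\le M_n(1+c\lambda r_n)=M_{n+1}.$$
This completes the construction.

Now choose $n$ such that $b_n\le1/2$. Then $T_n\in\Inv_0(A)$, $\|T_n^{\pm1}\|\le2$, and $U_nT_n\equiv T_nV_n$. Set $Z=W_0\cdots W_{n-1}$ and $Z'=W'_0\cdots W'_{n-1}$, so that $U_n=Z^{-1}UZ$ and $V_n=Z'^{-1}VZ'$. The element $W=ZT_nZ'^{-1}$ belongs to $\Inv_0(A)$ and satisfies $UW\equiv WV$. Finally $\|W_j^{\pm1}\|$ and $\|W_j'^{\pm1}\|$ are at most $(1-\lambda b_j)^{-1}\le e^{2\lambda b_j}$, and so $\|W^{\pm1}\|\le2e^{4b/\gamma}$. $\square$

\section{When the distance between two representations is strictly less than $\sqrt2$}

A Banach algebra $A$ is said to be dual if it is the dual of a Banach space $A_*$ and if its product is separately weak$^*$ continuous. Von Neumann algebras are dual, and so is $\B(X)=(X\widehat\otimes X^*)^*$ when $X$ is reflexive, see \cite{ru}.

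Let $G$ be an amenable discrete group, for example any abelian group, and denote by $\int\cdot\,dg$ a left invariant mean on $G$. If $A$ is dual and $F:G\to A$ is bounded, we define $\int F(g)dg\in A$ by $\langle\int F(g)dg,f\rangle=\int\langle F(g),f\rangle dg$ for $f\in A_*$. This integral is left invariant, it has norm at most $|F|$, and $\int aF(g)b\,dg=a\left(\int F(g)dg\right)b$ for $a,b\in A$.

When $A$ is not dual we use the ultrapower $A_\omega$, that is, the quotient of $\ell^\infty(\N,A)$ by the ideal of sequences which tend to $0$ along a free ultrafilter $\omega$. It contains $A$ isometrically. The following lemma is a standard diagonal argument.

\begin{lemma}\label{ultra}
Let $I$ be countable, and let $U,V:I\to A_\omega$ be bounded. Assume that $T_n,T'_n\in A_\omega$ satisfy (b) and (c) for every $n$, with fixed $K,\kappa,r,M$, and that
$$\|U(i)T_n-T_nV(i)\|\to0,\qquad\|V(i)T'_n-T'_nU(i)\|\to0\quad(i\in I).$$
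Then there exist $T,T'\in A_\omega$ satisfying (a), (b) and (c).
\end{lemma}

Proof: Enumerate $I$. Passing to a subsequence, we can assume that the two norms above are less than $1/n$ for the first $n$ elements of $I$. Choose representing sequences for all the elements involved. Let $J_n$ be the set of $k\ge n$ such that the $k$-th coordinates satisfy these $2n$ inequalities, and satisfy (b) and (c) up to an error $1/n$. Then $J_n\in\omega$. For $k\in\bigcup_nJ_n$ let $n(k)$ be the largest $n$ such that $k\in J_n$, and take as $k$-th coordinates of $T$ and $T'$ those of $T_{n(k)}$ and $T'_{n(k)}$. Set the other coordinates equal to $1$. Since $n(k)\to\infty$ along $\omega$, the lemma follows. $\square$

\begin{theorem}\label{grp}
Let $G$ be an amenable group, and let $U,V$ be bounded homomorphisms from $G$ into the group of invertible elements of $A$, such that $\dist(U,V)<\sqrt2$.

(i) If $A$ is dual, in particular if $A=\B(X)$ with $X$ reflexive, then there exists $W\in\Inv_0(A)$ such that $V(g)=W^{-1}U(g)W$ for $g\in G$.

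(ii) For arbitrary $A$, the map $U(g)\mapsto V(g)$ extends to an isomorphism between the closed subalgebras generated by $U$ and by $V$.
\end{theorem}

Proof: (i) For bounded $F,H:G\to A$ set $[F,H]=\int F(h)H(h^{-1})dh$. Then $\|[F,H]\|\le|F|\,|H|$. For any two bounded representations $U,V$ we have $[U,U]=[V,V]=1$, and
$$U(g)[U,V]=\int U(gh)V(h^{-1})dh=\int U(h)V(h^{-1}g)dh=[U,V]V(g).$$
By (\ref{bil}), the set of all pairs of bounded representations is $(1,1)$-admissible, and theorem \ref{main} applies.

(ii) Let $G_1$ be a countable subgroup of $G$, and let $(F_n)$ be a left F{\o}lner sequence in $G_1$. For bounded representations of $G_1$ in $A_\omega$, replace the mean in (i) by the average over $F_n$. Conditions (b) and (c) still follow from (\ref{bil}), and the intertwining relations hold at $g$ up to an error $M^2\operatorname{card}(gF_n\triangle F_n)/\operatorname{card}(F_n)$. By lemma \ref{ultra}, the pairs of bounded representations of $G_1$ in $A_\omega$ form a $(1,1)$-admissible set.

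So there exists an invertible $W\in A_\omega$ such that $V(g)=W^{-1}U(g)W$ for $g\in G_1$, and $\|W^{\pm1}\|\le L$, where $L$ does not depend on $G_1$. Every finite subset of $G$ lies in such a subgroup. Hence we have, for all finite linear combinations,
$$L^{-2}\Big\|\sum c_gU(g)\Big\|\le\Big\|\sum c_gV(g)\Big\|\le L^2\Big\|\sum c_gU(g)\Big\|,$$
which proves (ii). $\square$

\smallskip

The proof of (i) applies without change to bounded strongly continuous representations of an amenable locally compact group on a reflexive space, and to those of a compact group on any Banach space. If $G$ is finite of order $n\ge2$, then $A$ may be arbitrary, and since $U-V$ vanishes at the identity we can take $\kappa=1-1/n$. The threshold becomes $\sqrt{2n/(n-1)}$, and for $n=2$ this is the theorem on idempotents quoted in the introduction. Some hypothesis on $G$ is needed, since the regular representation of a free group can be a uniform limit of pairwise inequivalent unitary representations \cite[Section 4]{bot}.

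A virtual diagonal of a unital Banach algebra $\mathfrak A$ is an element $\Delta$ of $(\mathfrak A\widehat\otimes\mathfrak A)^{**}$ such that $a\cdot\Delta=\Delta\cdot a$ for $a\in\mathfrak A$, and whose image under the second adjoint of the product map is $1$. It exists if and only if $\mathfrak A$ is amenable \cite{ru}.

\begin{theorem}\label{alg}
Assume that $\mathfrak A$ has a virtual diagonal of norm $K$, and let $\pi,\rho$ be bounded unital homomorphisms from $\mathfrak A$ into a dual Banach algebra $A$. If $\|\pi-\rho\|<\sqrt{2/K}$, then $\pi$ and $\rho$ are similar.
\end{theorem}

Proof: Let $I$ be the unit ball of $\mathfrak A$. For bounded linear maps $\varphi,\psi:\mathfrak A\to A$ and for $f\in A_*$, let $\langle[\varphi,\psi],f\rangle$ be the value of $\Delta$ at the functional $x\otimes y\mapsto\langle\varphi(x)\psi(y),f\rangle$. This defines $[\varphi,\psi]\in A$, of norm at most $K\|\varphi\|\,\|\psi\|$. For unital homomorphisms, the two properties of $\Delta$ give $\pi(a)[\pi,\rho]=[\pi,\rho]\rho(a)$ and $[\pi,\pi]=1$. By (\ref{bil}) the pairs of such homomorphisms form a $(K,K)$-admissible set, and theorem \ref{main} applies. $\square$

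\smallskip

To see that $\sqrt2$ is optimal we use Clifford multiplication, which exchanges the even and odd parts of an exterior algebra.

\begin{proposition}\label{cliff}
(i) Every infinite group has two unitary representations $U,V$ which are not similar and satisfy $\dist(U,V)\le\sqrt2$.

(ii) For every $N\ge1$ there exist hermitian matrices $H_N,H_N'$ such that $0\in\spec(H_N)$, $\spec(H_N')\subset[1,N^2]$, and
$$\sup_{t\in\R}\|e^{itH_N}-e^{itH'_N}\|\le\sqrt{2+2/N}.$$
\end{proposition}

Proof: Let $u$ be a unitary representation of a group $G$ on a Hilbert space $\mathcal H$, and let $\Gamma$ be the induced representation on the antisymmetric Fock space $\bigoplus_{k\ge0}\Lambda^k\mathcal H=\Lambda^{even}\oplus\Lambda^{odd}$. For $\eta\in\mathcal H$ let $c(\eta)$ be the sum of the exterior multiplication by $\eta$ and its adjoint. Then $c(\eta)$ is self-adjoint, depends $\R$-linearly on $\eta$, and exchanges $\Lambda^{even}$ and $\Lambda^{odd}$. Also $c(\eta)^2=\|\eta\|^2$ and $\Gamma(g)c(\eta)=c(u(g)\eta)\Gamma(g)$.

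Fix a unit vector $\xi$, and let $U(g)$ and $V(g)$ be the restrictions of $\Gamma(g)$ and $c(\xi)\Gamma(g)c(\xi)$ to $\Lambda^{even}$. Then $U$ fixes $\Lambda^0\mathcal H=\C$, and $V$ is unitarily equivalent to the restriction of $\Gamma$ to $\Lambda^{odd}$. Moreover
$$\|U(g)-V(g)\|\le\|\Gamma(g)c(\xi)-c(\xi)\Gamma(g)\|=\|u(g)\xi-\xi\|=\sqrt{2-2\operatorname{Re}\langle u(g)\xi,\xi\rangle}.$$

(i) Let $u$ be the regular representation and let $\xi$ be a point mass. For $k\ge1$ the space $\Lambda^k\ell^2(G)\subset\ell^2(G^k)$ has no nonzero fixed vector, because all orbits in $G^k$ are infinite. So $V$ is not similar to $U$.

(ii) Let $G=\R$, $\mathcal H=\C^N$, $u(t)e_k=e^{ikt}e_k$, and $\xi=\sum_{k=1}^N\sqrt{w_k}\,e_k$, where $w_k=\frac2N\left(1-\frac k{N+1}\right)$. Then $\sum_kw_k=1$, and $1+N\sum_kw_k\cos(kt)$ is the Fej\'er kernel. So $\operatorname{Re}\langle u(t)\xi,\xi\rangle\ge-1/N$. The frequencies of $V$ are sums of nonempty subsets of $\{1,\dots,N\}$, and they lie in $[1,N^2]$. $\square$

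\section{When the distance between two cosine functions is strictly less than 1}

We begin with a result which is valid over all abelian groups.

\begin{theorem}\label{cosgen}
Let $C,D$ be bounded $G$-cosine families in $A$ such that $\dist(C,D)<\sqrt{2/3}$.

(i) If $A$ is dual, in particular if $A=\B(X)$ with $X$ reflexive, then there exists $W\in\Inv_0(A)$ such that $D(g)=W^{-1}C(g)W$ for $g\in G$.

(ii) For arbitrary $A$, the map $C(g)\mapsto D(g)$ extends to an isomorphism between the closed subalgebras generated by $C$ and by $D$.
\end{theorem}

Proof: (i) Set
$$[F,H]=2\int F(g)H(g)dg-\int\left(\int F(g-h)H(g+h)dg\right)dh,$$
so that $\|[F,H]\|\le3|F|\,|H|$. Let $C,D$ be any two bounded cosine families. By (\ref{dal}) we have $2C(g)^2=1+C(2g)$ and $2C(g-h)C(g+h)=C(2g)+C(2h)$. Hence $[C,C]=1$, and this does not use the invariance of the mean.

For $h\in G$ set $S_h=\int C(g-h)D(g+h)dg$. By (\ref{dal}) and the invariance of the mean we have, for $s\in G$,
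\begin{equation}\label{inter}
\begin{aligned}
2C(s)S_h&=\int\big(C(g+s-h)+C(g-s-h)\big)D(g+h)dg\\
&=\int C(g-h)\big(D(g-s+h)+D(g+s+h)\big)dg=2S_hD(s).
\end{aligned}
\end{equation}
Since $[C,D]=2S_0-\int S_hdh$, we obtain $C(s)[C,D]=[C,D]D(s)$. By (\ref{bil}), the set of all pairs of bounded cosine families is $(3,3)$-admissible, and theorem \ref{main} applies.

(ii) On a countable subgroup of $G$, replace both means by the average over a F{\o}lner set $F_n$. Then $[C,C]=1$ still holds, and (\ref{inter}) holds up to an error $2M^2\operatorname{card}((F_n+s)\triangle F_n)/\operatorname{card}(F_n)$, uniformly in $h$. Since the linear span of a cosine family is an algebra, we conclude as in theorem \ref{grp} (ii). $\square$

\smallskip

For $G=\R$, the second term of $[F,H]$ only serves to correct the contribution of the fixed vectors. In two important cases it costs nothing.

\begin{theorem}\label{cosone}
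Let $C$ be a bounded cosine function on a reflexive Banach space $X$, and let $D$ be a cosine function on $X$ such that $\dist(C,D)<1$. Assume that one of the following conditions holds.

(i) $C$ has no nonzero fixed vector.

(ii) $C$ and $D$ have the same fixed vectors.

(iii) $X$ is a Hilbert space.

\noindent Then there exists $W\in\Inv_0(\B(X))$ such that $D(t)=W^{-1}C(t)W$ for $t\in\R$.
\end{theorem}

Proof: Let $C,D$ be any two bounded cosine functions on $X$, and set $P=\int C(t)dt$ and $Q=\int D(t)dt$. By (\ref{dal}) we have $C(s)P=PC(s)=P$, and $Px=x$ when $x$ is fixed by $C$. So $P$ is a projection onto the space of fixed vectors of $C$. Applying this to the cosine function $t\mapsto C(2t)$, we see that $\int C(2t)dt$ is a projection onto the same space. It commutes with $P$, and so it equals $P$.

We now use the bilinear map
\begin{equation}\label{form}
[F,H]=2\int F(t)H(t)dt-\left(\int F(t)dt\right)\left(\int H(t)dt\right),
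\end{equation}
which again satisfies $\|[F,H]\|\le3|F|\,|H|$. We have $[C,C]=1+P-P^2=1$. By (\ref{inter}) with $h=0$, and since $C(s)PQ=PQ=PQD(s)$, we have $C(s)[C,D]=[C,D]D(s)$. So $T=[C,D]$ and $T'=[D,C]$ satisfy (a), and (b) with $K=3$. With $E=C-D$ and $e=P-Q$,
$$2-T-T'=[E,E]=2\int E(t)^2dt-e^2.$$
By theorem \ref{main}, it remains to find in each case a set of pairs for which (d) holds and $\|[E,E]\|\le2|E|^2$.

(ii) Fix a closed subspace $Y$, and let $\Pa$ be the set of pairs of bounded cosine functions whose spaces of fixed vectors are both equal to $Y$. For such a pair $PQ=Q$ and $QP=P$. Hence $e^2=0$, and $\|[E,E]\|\le2|E|^2$. Also $Ty=T'y=y$ for $y\in Y$. So the operators $W,W'$ of (d) act as the identity on $Y$, and (d) holds.

(i) Here $P=0$, and so $\|Q\|\le\dist(C,D)<1$. Hence $Q=0$, and we are in case (ii).

(iii) Let $\Pa$ be the set of all pairs of bounded cosine functions on $X$. We have $[E,E]=\int E(t)(2E(t)-e)dt$, and, for every unit vector $x$,
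$$\int\|2E(t)x-ex\|^2dt=4\int\|E(t)x\|^2dt-3\|ex\|^2\le4|E|^2.$$
The Cauchy--Schwarz inequality gives $\|[E,E]x\|\le2|E|^2$. $\square$

\begin{corollary}
Let $X$ be reflexive, and equip the set of bounded cosine functions on $X$ with the metric $\dist$. Its connected components are the orbits $\{W^{-1}CW:W\in\Inv_0(\B(X))\}$. They are open and path-connected. Two distinct components are at distance at least $\sqrt{2/3}$, and at least $1$ if $X$ is a Hilbert space.
\end{corollary}

Proof: The orbits are path-connected, since $W\mapsto W^{-1}CW$ is continuous. The other assertions follow from theorems \ref{cosgen} and \ref{cosone}. $\square$

\smallskip

An orbit is a single point exactly when $C$ commutes with all operators, that is, when $C$ is scalar. For reflexive spaces we thus recover the description of the isolated points given in \cite{bc}.

Reflexivity cannot be omitted. Set $\tau_tf(x)=f(x-t)$ and
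$$C_0(t)=\frac{\tau_t+\tau_{-t}}2.$$
On $L^1(\R)$ let $Rf=(\int_\R f)u$, where $\int_\R u=1$. Then $RC_0(t)=R$, and $D(t)=C_0(t)(1-R)+R$ is a bounded cosine function which fixes $u$. It is not similar to $C_0$, which has no nonzero fixed vector. But for $S=1-R+\varepsilon R$ we have $S^{-1}C_0(t)S=D(t)+\varepsilon(C_0(t)-1)R$, which is arbitrarily close to $D$.

Notice also that the constant $8/(3\sqrt3)$ of the scalar case does not survive, even for hermitian matrices. By proposition \ref{cliff} (ii), the cosine functions $\cos(tH_N)$ and $\cos(tH_N')$ are not similar, and their distance is at most $\sqrt{2+2/N}$. This is less than $8/(3\sqrt3)$ for $N\ge6$, and it tends to $\sqrt2$.

\section{The Neumann and Dirichlet cosine functions}

For a function $f$ on $(0,\infty)$ and for $t\ge0$, set
\begin{equation}\label{wave}
\begin{aligned}
C(\pm t)f(x)&=\frac{f(x+t)+f(|x-t|)}2,\\
D(\pm t)f(x)&=\frac{f(x+t)+\operatorname{sgn}(x-t)f(|x-t|)}2.
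\end{aligned}
\end{equation}
Let $L^p_+$ and $L^p_-$ be the spaces of even and odd functions in $L^p(\R)$, where $1<p\le2$. Even and odd extension identify $L^p(0,\infty)$ with $L^p_+$ and with $L^p_-$, and both multiply the norm by $2^{1/p}$. Under these identifications $C$ and $D$ become the restrictions of $C_0$ to $L^p_+$ and $L^p_-$. So they are strongly continuous cosine functions of contractions. They have no nonzero fixed vector, since $C_0(t)\to0$ weakly as $t\to\infty$. Moreover
$$(C(t)-D(t))f(x)=f(t-x)\,1_{(0,t)}(x),$$
so that $\|C(t)-D(t)\|=1$ for $t\ne0$.

On each space $L^p(0,\infty)$ the Hilbert transform makes $C$ and $D$ similar. We will show that no choice of similarities remains bounded as $p\to1$. The first lemma is an argument of H\"ormander \cite{h}.

\begin{lemma}\label{horm}
Let $1<q<p\le2$, and let $S$ be a bounded operator from $L^p_\pm$ into $L^q_\mp$ which commutes with $C_0(t)$ for every $t$. Then $S=0$.
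\end{lemma}

Proof: For $f\in L^p(\R)$ and $N\ge1$ we have
$$\lim_{s\to\infty}\Big\|\sum_{l=1}^NC_0(ls)f\Big\|_p=\frac12(2N)^{1/p}\|f\|_p,$$
and the same holds for $q$. Hence $(2N)^{1/q}\|Sf\|_q\le(2N)^{1/p}\|S\|\,\|f\|_p$ for every $N$, and $Sf=0$. $\square$

\begin{lemma}\label{mult}
Let $1<p\le2$, and let $S:L^p_+\to L^p_-$ be an invertible operator which commutes with $C_0(t)$ for every $t$ and satisfies $\|S^{\pm1}\|\le L$. Then there exists an odd function $m$ such that $m$ and $1/m$ are Fourier multipliers of $L^p(\R)$ of norm at most $2L$.
\end{lemma}

Proof: If $k\in L^1(\R)$ is even, then $k*f=\int_\R k(t)C_0(t)f\,dt$, and so $S(k*f)=k*Sf$. Set $\theta(x)=e^{-x^2}$. For $f\in L^1(\R)\cap L^p_+$ we obtain $\theta*Sf=S(\theta*f)=f*S\theta$. Hence $\widehat{Sf}=m\widehat f$, where $m=\widehat{S\theta}/\widehat\theta$ is odd and locally integrable. By the Hausdorff--Young inequality this identity extends to all $f\in L^p_+$. Applying it to the preimage of the function $x\theta(x)$, we see that $m\ne0$ almost everywhere and that $1/m$ is locally integrable on $\R\setminus\{0\}$. So $\widehat{S^{-1}g}=\widehat g/m$ for $g\in L^p_-$.

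The functions $f$ such that $\widehat f\in C_c^\infty(\R\setminus\{0\})$ are dense in $L^p(\R)$. For such a function set $\widetilde f(x)=f(-x)$, and let $\Phi f$ be the inverse Fourier transform of $m\widehat f$. It is continuous and vanishes at infinity. The function $f_t=\tau_tf+\tau_{-t}\widetilde f$ is even, and
$$\tau_{-t}Sf_t=\Phi f+\tau_{-2t}\Phi\widetilde f\longrightarrow\Phi f\quad\mbox{pointwise as }t\to\infty.$$
Fatou's lemma gives $\|\Phi f\|_p\le2L\|f\|_p$. The same argument, applied to $S^{-1}$ and to the odd function $\tau_tf-\tau_{-t}\widetilde f$, gives the assertion on $1/m$. $\square$

\smallskip

We will use the restriction theorem of de Leeuw, see \cite{dl} or \cite[Chapter VII, Theorem 3.8]{sw}: if $\varphi$ is a continuous Fourier multiplier of $L^p(\R)$ and $\xi>0$, then $(\varphi(k\xi))_{k\in\Z}$ is a multiplier of $L^p(\T)$ of no larger norm.

\begin{theorem}\label{nd}
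Set $p_n=1+1/n$, and let $X$ be the $\ell^2$-sum of the spaces $X_n=L^{p_n}(0,\infty)$, $n\ge1$. Then $X$ is reflexive, and the formulae (\ref{wave}) define on $X$ two strongly continuous cosine functions of contractions, with no nonzero fixed vector, which satisfy $\dist(C,D)=1$ and are not similar.
\end{theorem}

Proof: Only the last assertion remains to be proved. Assume that $WC(t)=D(t)W$ for $t\in\R$, where $W$ is invertible and $\|W^{\pm1}\|\le L$. By lemma \ref{horm}, the blocks $X_k\to X_j$ of $W$ and of $W^{-1}$ vanish for $j>k$. Both operators being triangular, the diagonal blocks of $W^{-1}$ are the inverses of those of $W$. So lemma \ref{mult} provides odd functions $m_n$ such that $m_n$ and $1/m_n$ are multipliers of $L^{p_n}(\R)$ of norm at most $2L$. In particular they are essentially bounded by $2L$.

Choose $\xi>0$ such that all the points $k\xi$, $k\in\Z\setminus\{0\}$, are Lebesgue points of all the functions $m_n$ and $1/m_n$. Almost every $\xi$ has this property. Set
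$$\alpha_n(k)=m_n(k\xi),\quad\beta_n(k)=1/m_n(k\xi)\quad(k\ne0),\qquad\alpha_n(0)=\beta_n(0)=0.$$
The convolutions of $m_n$ with centred Gaussian probability densities are continuous odd multipliers of norm at most $2L$. As the variance tends to $0$, their values at $k\xi$ converge to $\alpha_n(k)$. By de Leeuw's theorem, $\alpha_n$ is a multiplier of $L^{p_n}(\T)$ of norm at most $2L$. The same is true of $\beta_n$.

Along a subsequence, $\alpha_n$ and $\beta_n$ converge pointwise to odd sequences $\alpha$ and $\beta$ such that $\alpha(k)\beta(k)=1$ for $k\ne0$. Since $p_n\to1$, we see by testing on trigonometric polynomials that $\alpha$ and $\beta$ are multipliers of $L^1(\T)$. So they are the Fourier coefficients of two measures $\mu$ and $\nu$, and $\mu*\nu=\delta_1-\sigma$, where $\sigma$ is the Haar measure.

The map $\chi:\mu\mapsto\sum_{z\in\T}\mu(\{z\})$ is a character of the measure algebra of $\T$. Hence $\chi(\mu)\chi(\nu)=1$. But $\mu(\{\overline z\})=-\mu(\{z\})$ because $\alpha$ is odd, and so $\chi(\mu)=0$. This is a contradiction. $\square$

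\section{Laws near the origin}

In this section $X$ is an arbitrary Banach space, and $|F|=\limsup_{t\to0}\|F(t)\|$. This quantity is finite for every strongly continuous $F:\R\to\B(X)$. Integrals are taken in the strong operator topology.

\begin{theorem}\label{locgrp}
Let $U$ and $V$ be $C_0$-groups on $X$, with generators $B_U$ and $B_V$. If
$$\limsup_{t\to0}\|U(t)-V(t)\|<\sqrt2,$$
then there exist $W,R\in\B(X)$, with $W$ invertible, such that $W^{-1}B_UW=B_V+R$. The conclusion fails for some pair of unitary groups for which the upper limit equals $\sqrt2$.
\end{theorem}

Proof: Let $(U,V)$ be any pair of $C_0$-groups, and let $r>|U-V|$ and $M>\max(|U|,|V|)$. Choose $\delta>0$ such that $\|U(h)-V(h)\|\le r$ and $\|U(h)\|,\|V(h)\|\le M$ for $-\delta\le h\le\delta$. Set
$$[F,H]=\frac1\delta\int_0^\delta F(h)H(-h)dh.$$
By (\ref{bil}), $T=[U,V]$ and $T'=[V,U]$ satisfy (b) and (c) with $K=\kappa=1$. We have
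\begin{equation}\label{slide}
U(t)TV(-t)=\frac1\delta\int_t^{t+\delta}U(h)V(-h)dh.
\end{equation}
So $\|U(t)T-TV(t)\|=O(t)$, and similarly for $T'$. This gives (a), and the set of all pairs of $C_0$-groups is $(1,1)$-admissible.

By theorem \ref{main} we can replace the given group $U$ by a similar one and assume that $|U-V|=0$. We can then take $r<1/M$ above, so that $T$ is invertible. By (\ref{slide}), the map $t\mapsto U(t)TV(-t)$ is strongly differentiable at $0$, and its derivative is the bounded operator $R_0=(U(\delta)V(-\delta)-1)/\delta$. If $x$ is in the domain of $B_V$, then $U(t)Tx=\big(U(t)TV(-t)\big)V(t)x$ is differentiable at $0$, with derivative $TB_Vx+R_0x$. Hence $T^{-1}B_UT$ extends $B_V+T^{-1}R_0$. Both operators generate $C_0$-groups, and so they are equal.

For the last assertion, use the matrices of proposition \ref{cliff} (ii), and set
$$U(t)=\bigoplus_{N\ge1}e^{it(N^4+NH_N)},\qquad V(t)=\bigoplus_{N\ge1}e^{it(N^4+NH'_N)}.$$
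Each summand is norm continuous, so that $|U-V|\le\sqrt2$. The point $iN^4$ is an eigenvalue of $B_U$. Its distance from $\spec(B_V)\subset i\bigcup_j[j^4+j,j^4+j^3]$ is at least $N$. Since $B_V$ is skew-adjoint, the spectrum of $B_V+R$ lies within distance $\|R\|$ of $\spec(B_V)$. So $B_U$ is not similar to $B_V+R$ for any bounded $R$, and $|U-V|=\sqrt2$ by the first part. $\square$

\begin{theorem}\label{loccos}
Let $C$ and $D$ be strongly continuous cosine functions on $X$, not necessarily bounded. Assume that $\limsup_{t\to0}\|C(t)-D(t)\|$ is less than $\sqrt{2/3}$, or less than $1$ if $X$ is a Hilbert space. Then there exists an invertible $W\in\B(X)$ such that
$$\|W^{-1}C(t)W-D(t)\|=O(t)\quad\mbox{as }t\to0.$$
\end{theorem}

Proof: Set $\kappa=2$ if $X$ is a Hilbert space, and $\kappa=3$ otherwise. We show that the set of all pairs of strongly continuous cosine functions is $(3,\kappa)$-admissible. Let $(C,D)$ be such a pair, set $E=C-D$, and let $r>r'>|E|$ and $M>\max(|C|,|D|)$. Choose $a>0$ such that $\|E(t)\|\le r'$ and $\|C(t)\|,\|D(t)\|\le M$ on $[-2a,2a]$. Let $\nu$ be the probability measure on $[-a,a]$ with density proportional to $(\delta^2+t^2)^{-1}$, and define $[F,H]$ by (\ref{form}), with $\nu$ in place of the mean.

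Since $\nu$ is symmetric, it follows from (\ref{dal}) that
$$[C,C]-1=\int C\,d\nu'-\int C\,d(\nu*\nu),$$
where $\nu'$ is the image of $\nu$ under $t\mapsto2t$. For a Cauchy distribution on the whole line, the two corresponding measures coincide. As $\delta\to0$, the total variation distance between $\nu$ and the Cauchy distribution of parameter $\delta$ tends to $0$. So $\|\nu'-\nu*\nu\|\to0$. Both measures are supported by $[-2a,2a]$, and hence $[C,C]$ and $[D,D]$ tend to $1$ in norm.

Thus $T=[C,D]$ and $T'=[D,C]$ satisfy (\ref{bil}) up to errors which tend to $0$ with $\delta$. We have $\|[C,E]\|,\|[D,E]\|\le3Mr'$ and $\|[E,E]\|\le\kappa r'^2$, the Hilbert case being treated as in theorem \ref{cosone} (iii). Since $r'<r$, we can fix $\delta$ so small that (b) and (c) hold.

The density of $\nu$ has bounded variation, and so $\nu$ differs from its translate by $s$ by $O(s)$ in total variation. The computation (\ref{inter}), with $h=0$, then shows that
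$$C(s)\int CD\,d\nu-\left(\int CD\,d\nu\right)D(s)=O(s)$$
in norm. In the same way $(C(s)-1)\int C\,d\nu$ and $\left(\int D\,d\nu\right)(D(s)-1)$ are $O(s)$. Hence $\|C(s)T-TD(s)\|=O(s)$, and similarly for $T'$, which gives (a).

By theorem \ref{main} we can now replace $C$ by a similar cosine function and assume that $|C-D|=0$. The same construction with $r<1/(3M)$ gives an invertible $T$ such that $\|C(s)T-TD(s)\|=O(s)$. $\square$

\end{document}
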